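\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\lv}{\mathfrak l}
\newcommand{\W}{\mathcal W}
\newcommand{\Weyl}{\mathsf W}
\newcommand{\A}{\mathcal A}
\newcommand{\Lag}{\mathcal L}
\newcommand{\D}{\widehat{\mathcal D}^\hbar}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Airy ideals, rigid connections and $\mathcal W$-algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

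\begin{abstract}
We determine the dilaton shifts for which the Coxeter-twisted $\W$-constraints of a principal $\W$-algebra $\W^k(\g)$ generate an Airy ideal, for every simple Lie algebra $\g$ and every non-critical level $k$. The answer extends the condition $r\equiv\pm1 \pmod s$ known in type $A$. It contains new infinite families in types $B$, $C$, $D$ and one sporadic case in type $E_7$. The main step is a construction of highest weight $\W$-modules with explicit monomial bases from nilpotent orbits.

We then show that every admissible dilaton shift is the irregular type of a rigid connection on $\mathbb P^1$. For simply-laced $\g$ at the self-dual level, when this connection has unipotent monodromy, its Kac--Wakimoto tau function is the partition function of one of these Airy ideals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Airy structure, in the sense of Kontsevich and Soibelman \cite{KoS}, is a system of differential constraints that determines a unique partition function. Bouchard, Creutzig and Joshi \cite{BCJ} recast these systems as left ideals, called Airy ideals. The main examples come from $\W$-algebras. One restricts a twisted Fock module to the $\W$-algebra, performs a dilaton shift, and keeps the modes whose linear terms are derivatives. The difficulty is to decide whether these modes close under commutators.

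For $\mathfrak{gl}_r$ at the self-dual level, with the Coxeter twist and a dilaton shift of index $s$, Borot, Bouchard, Chidambaram, Creutzig and Noshchenko \cite{BBCCN} proved that they close exactly when $r\equiv\pm1\pmod s$. The resulting Airy ideals are the local building blocks of topological recursion. In types $D$ and $E$, with Coxeter number $h$, they obtained the values $s=1$ and $s=h+1$; the constraints for the latter go back to \cite{BM}. They asked for an extension of their type $A$ construction to other types, and left open the geometric meaning of the congruence.

For non-simply-laced algebras, and at other levels, there is a further obstacle. The usual free field realization is not invariant under the Weyl group, so it cannot be twisted by a Coxeter element. The paper \cite{BCJ} reaches $\W^k(\mathfrak{sp}_{2N})$ at one level, using the non-negative modes and a twist by an $N$-cycle, which is a Coxeter element of a subsystem of type $A$. Other levels appear in \cite{BBCC}, for Whittaker vectors and without the Coxeter twist. The extensions in \cite{BKS,BBKN,BBD} concern type $A$.

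\subsection{The classification}

Let $\g$ be simple of rank $n$, with degrees $d_i$ and exponents $e_i=d_i-1$. Let $W^1,\dots,W^n$ be strong generators of $\W^k(\g)$, where $k\neq-h^\vee$. We show that $\W^k(\g)$ has a Weyl-invariant free field realization once the roots are inverted and power series in $\hbar$ are allowed. This is enough to define the twisted module after a dilaton shift of slope $\nu=s/h$.

The modes whose linear terms are derivatives are then the $W^i_{-p}$ with $p<e_i\nu$. We call $\nu$ \emph{admissible} if these modes generate an Airy ideal, possibly after subtracting homogeneous polynomials in $\hbar$ and the remaining modes (Definition \ref{d:constraints}). Allowing such corrections makes the question independent of the choice of generators.

\begin{Th}\label{t:main}
Let $\g$ be simple, let $k\ne-h^\vee$, and let $s\geq1$ be coprime to $h$. The slope $s/h$ is admissible for $\W^k(\g)$ if and only if $s=1$, or $s=h+1$, or $1<s<h$ and the pair $(\g,s)$ appears in the following list:
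\[
\begin{array}{l|l}
A_n & h\equiv\pm1 \pmod s\\
B_n,\ C_n & h\equiv\pm1\text{ or }{-2} \pmod s\\
D_n\ (n\geq4)& h\equiv\pm1\text{ or }{-2} \pmod s,\quad s\neq h-1\\
E_7 & s=7.
\end{array}
\]
\end{Th}

Existence follows from a uniform construction of highest weight modules (Theorem \ref{t:module}). That construction also gives an Airy ideal for every elliptic regular element of the Weyl group (Corollary \ref{c:elliptic}).

For simply-laced $\g$ at the self-dual level the constraints are differential operators of order at most $h$, as in \cite{BBCCN}. In general they are power series in $\hbar$ that depend on a choice of invariant realization, although admissibility does not. We do not classify the slopes for non-Coxeter twists, nor systems of constraints that cannot be solved polynomially for the modes above.

\subsection{Rigid connections}

Kamgarpour and Sage \cite{KaS} classified the slopes $s/h$ of rigid homogeneous Coxeter connections, which have unipotent monodromy; see also \cite{JY}. The list in Theorem \ref{t:main} is the union of their lists for $\g$ and for its Langlands dual, together with the family $h\equiv1\pmod s$ in type $D$. We show that every admissible slope carries a rigid connection (Proposition \ref{p:rigid}); for the additional family its monodromy is not unipotent. For simply-laced $\g$ at the self-dual level and unipotent monodromy, the tau function of the connection is the partition function of a corresponding Airy ideal (Theorem \ref{t:tau}).

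\subsection{Outline}

Section 2 constructs the twisted modules and reduces admissibility to a question about highest weight modules. Section 3 constructs such modules by Drinfeld--Sokolov reduction. Section 4 proves Theorem \ref{t:main}. Section 5 treats rigid connections and tau functions.

\section{Airy ideals from $\W$-algebras}

\subsection{Preliminaries}

\subsubsection{Airy ideals}

We use the conventions of \cite[Section 2]{BCJ}. The completed Rees Weyl algebra $\D$ consists of series $\sum_N\hbar^ND_N$. Here $D_N$ is a differential operator in countably many variables $x_a$, of total degree at most $N$ in the $x_a$ and $\partial_a$. Infinite sums of derivatives are allowed, with polynomial coefficients. A family of operators is \emph{bounded} if each monomial in $\hbar$ and the derivatives occurs in only finitely many of its members. The left ideal generated by a bounded family includes infinite linear combinations.

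A bounded family $H_a=\hbar\partial_a+O(\hbar^2)$ generates an \emph{Airy ideal} $\mathcal I$ if $[H_a,H_b]\in\hbar^2\mathcal I$ for all $a,b$. In this case there is a partition function $Z=1+O(\hbar)$ in $\C[x][[\hbar]]$, with $Z|_{x=0}=1$, such that $\mathcal I$ is generated by the operators $\hbar\partial_a-\hbar\,\partial_a(\log Z)$. In particular, $Z$ is the only normalized element of $\C[x][[\hbar]]$ killed by $\mathcal I$.

\subsubsection{Principal $\W$-algebras}

Let $\h\subset\g$ be a Cartan subalgebra, $\Weyl$ the Weyl group, and $\pi$ the Heisenberg vertex algebra of $\h$, with field $J$. The algebra $\W=\W^k(\g)$ is freely generated by fields $W^i$ of conformal dimensions $d_i$. The Miura map $\Upsilon:\W\to\pi$ sends $W^i$ to $P_i(J)$ plus terms containing derivatives, where $P_1,\dots,P_n$ are basic invariants of $\Weyl$; see \cite[Chapter 15]{FBZ} and \cite{Ar}. We write $\chi=(P_1,\dots,P_n)$, and regard $\chi$ also as an invariant map on $\g$.

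Let $\pi_\hbar$ be the vertex algebra over $\C[\hbar]$ generated by $u=\hbar J$. Let $\W_\hbar$ be the $\C[\hbar]$-span of the normally ordered monomials in $w^i=\hbar^{d_i}W^i$ and their derivatives. The map $\Upsilon:\W_\hbar\to\pi_\hbar$ is injective modulo $\hbar$. Hence the singular terms of all operator products in $\W_\hbar$ are divisible by $\hbar^2$, as they are in $\pi_\hbar$. We index the modes by
\[
w^i(z)=\sum_{p\in\mathbb Z}w^i_p\,z^{p-d_i}.
\]
The mode $w^i_p=\hbar^{d_i}W^i_{-p}$ has \emph{weight} $d_i$ and \emph{energy} $p$. The parameter $\hbar$ has weight $1$ and energy $0$.

Modulo $\hbar$, the mode $w^i_p$ becomes the function $P_{i,p}$ on $\C((t))^n$ that extracts the coefficient of $t^p$ in the $i$-th component. Up to an overall sign, $\hbar^{-2}[\cdot,\cdot]$ becomes the Poisson bracket
\begin{equation}\label{eq:poisson}
\{F,G\}(\chi(\xi))=\big\langle\nabla(F\circ\chi)(\xi),\ t\partial_t\nabla(G\circ\chi)(\xi)\big\rangle .
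\end{equation}
Here $\xi\in\h((t))$, and $\langle\cdot,\cdot\rangle$ is the constant term of the invariant form. This formula comes from an identity of differential polynomials. It therefore also holds for Puiseux series $\xi$ with $\chi(\xi)\in\C((t))^n$.

\subsection{A Weyl-invariant free field realization}

Let $\A_0=\C[\h^{\rm reg}][u',u'',\dots]$ and $\A=\A_0[[\hbar]]$. By a \emph{differential operator} we mean here a linear map that has finite order on the functions of any finite set of jets. Such operators extend uniquely along localizations and \'etale maps, and identities between them persist.

By Wick's theorem, each $\hbar$-coefficient of a product $a_{(j)}b$ in $\pi_\hbar$ is a differential operator in each argument. The products therefore extend to $\A$, and each $\A/\hbar^N\A$ is a vertex algebra. We assign weight $1$ to $\hbar$ and to each $u^{(j)}$.

\begin{Lem}\label{l:invariant}
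There is a homomorphism $\widetilde\Upsilon:\W_\hbar\to\A^{\Weyl}$ that preserves weight and conformal dimension and agrees with $\Upsilon$ modulo $\hbar$.
\end{Lem}

\begin{proof}
Identify $\W_\hbar$ with its image under $\Upsilon$. Let $y_\alpha$ run through the functions $\partial^jP_i$, which are \'etale coordinates for $\A_0$. Let $X_\alpha$ be the corresponding operators $(\partial^jw^i)_{(-1)}$. Symmetrization defines a $\C[\hbar]$-linear bijection
\[
Q:\C[y][\hbar]\to\W_\hbar,\qquad Q\big(e^{\sum c_\alpha y_\alpha}\big)=e^{\sum c_\alpha X_\alpha}\cdot1 .
\]
Each $X_\alpha$ is a series of differential operators equal to $y_\alpha$ modulo $\hbar$. By Duhamel's formula, each $\hbar$-coefficient of $e^{-\sum c_\alpha y_\alpha}e^{\sum c_\alpha X_\alpha}\cdot1$ is a polynomial in any finite set of the $c_\alpha$. So $Q=1+O(\hbar)$ is a series of differential operators, and it extends to a linear automorphism of $\A$.

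The products $Q^{-1}((Qa)_{(j)}Qb)$ preserve $\C[y][\hbar]$, which $\Weyl$ fixes pointwise. They thus agree with their $\Weyl$-conjugates on this subspace. Extending in one argument at a time, they agree on $\A$. Hence the maps $R_w=QwQ^{-1}$ define an action of $\Weyl$ by vertex algebra automorphisms that fixes $\W_\hbar$. These maps play the role of the reflection operators of Toda theory; compare \cite{MO}.

It remains to conjugate this action to the linear one. Suppose that $C_w=R_ww^{-1}$ equals $1+\hbar^ND_w$ modulo $\hbar^{N+1}$, with $N\geq1$. Then $D_{ww'}=D_w+wD_{w'}w^{-1}$. So $D_w=D-wDw^{-1}$, where $D$ is the average of the $D_w$. The automorphism
\[
g=\prod_w\exp\big(|\Weyl|^{-1}\log C_w\big)=1+\hbar^ND+\cdots
\]
satisfies $g^{-1}R_wg\equiv w$ modulo $\hbar^{N+1}$. Iterating gives a graded automorphism $g_\infty=1+O(\hbar)$ with $g_\infty^{-1}R_wg_\infty=w$. Take $\widetilde\Upsilon=g_\infty^{-1}\Upsilon$.
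\end{proof}

We fix such a map $\widetilde\Upsilon$. If $\g$ is simply laced and $k=1-h$, the image of $\Upsilon$ is already invariant, and we take $\widetilde\Upsilon=\Upsilon$.

\subsection{Twisted modules and the dilaton shift}

Let $\sigma\in\Weyl$ be an elliptic regular element of order $m$. This means that $\sigma$ fixes no non-zero vector and has an eigenvector in $\h^{\rm reg}$. The case $m=h$ is that of Coxeter elements. Let $\nu=s/m>0$ be in lowest terms, and choose $v\in\h^{\rm reg}$ with $\sigma v=e^{2\pi i\nu}v$.

Let $J(z)$ be the twisted free boson with monodromy $\sigma$. The covectors $dP_i(v)$ form an eigenbasis of $\h^*$, and
\[
dP_i(v)\big(J(z)\big)=\sum_{a\in e_i\nu+\mathbb Z}J^i_a\,z^{-a-1}.
\]
No $e_i\nu$ is an integer, because $\sigma$ is elliptic. We set $J^i_a=\partial/\partial x_{i,a}$ for $a>0$. The $J^i_a$ with $a<0$ then form a basis of the linear functions of the $x_{i,a}$.

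For homogeneous $a\in\A$, define
\[
Y(a,z)={:}\big(e^{\hbar^2\Delta_z}a\big)\big(u(z),u'(z),\dots\big){:}\,,\qquad u(z)=z^{\nu-1}v+\hbar J(z).
\]
Here $\Delta_z$ is the second order operator that contracts two jets using the difference of the twisted and untwisted propagators. For polynomial $a$, this is the usual twisted module \cite{BM} after a dilaton shift. For general $a$, we take the Taylor expansion at $z^{\nu-1}v$, which is possible because $v$ is regular.

Locality and the product identity follow from Wick's theorem. At each order in $\hbar$ that theorem is an identity between differential operators in each argument, so it holds on $\A$. Composing with $\widetilde\Upsilon$ gives an untwisted representation $\varrho$ of $\W_\hbar$ on $\C[x][[\hbar]]$.

\begin{Lem}\label{l:linear}
The operators $\varrho(w^i_p)$ lie in $\D$, and
\begin{equation}\label{eq:linear}
\varrho(w^i_p)=\delta_{p,d_i\nu}P_i(v)+\hbar J^i_{e_i\nu-p}+O(\hbar^2).
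\end{equation}
Those with $p<e_i\nu$ form a bounded family.
\end{Lem}

\begin{proof}
A term $\hbar^N{:}J_{a_1}\cdots J_{a_j}{:}$ of $\varrho(w^i_p)$ has $j\leq N$. By homogeneity it has degree $d_i-N$ in $v$, so
\[
a_1+\dots+a_j=(d_i-N)\nu-p .
\]
Fix $N$ and the positive indices. Then $p$ is bounded below, and each $p$ leaves finitely many choices for the negative indices. This proves the first and last claims. A constant term at order $\hbar$ would require $p=e_i\nu$, which is impossible. The other terms in \eqref{eq:linear} come from the Taylor expansion of $P_i(u(z))$.
\end{proof}

\subsection{$\W$-constraints}

Let $\mathbf b=(b_1,\dots,b_n)$ be non-negative integers, with $b_i$ depending only on $d_i$. We call $w^i_p$ and $P_{i,p}$ \emph{free} if $p>b_i$, and \emph{constrained} otherwise. In an \emph{ordered} monomial the free modes come first, in a fixed order, followed by the constrained modes in order of decreasing $p$.

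\begin{Def}\label{d:constraints}
A system of \emph{$\W$-constraints of type $\mathbf b$} is a family
\[
H^i_p=w^i_p-F^i_p,\qquad p\leq b_i,
\]
where $F^i_p$ is an ordered polynomial in $\hbar$ and the free modes, of weight $d_i$ and energy $p$. Put $\mathbf b(\nu)=(\lfloor e_i\nu\rfloor)_i$. The slope $\nu$ is \emph{admissible} if, for some system of type $\mathbf b(\nu)$, the operators $\varrho(H^i_p)$ generate an Airy ideal.
\end{Def}

Note that $F^i_p=0$ for $p<0$, so a system involves only finitely many parameters. The constraints of \cite{BBCCN} have $F^i_p=0$, and those of \cite{BBKN} allow $F^i_0\neq0$.

\begin{Def}
A \emph{module of type $\mathbf b$} is a $\W_\hbar$-module, graded by weight and energy, with a vector $|\mathbf b\rangle$ of bidegree zero such that the ordered monomials in the free modes, applied to $|\mathbf b\rangle$, form a $\C[\hbar]$-basis.
\end{Def}

The classical limits $\bar H^i_p$ of a system of constraints cut out a subvariety $\Lag\subset(t\C[[t]])^n$. Its coordinate ring is the polynomial ring in the free $P_{i,p}$. A change of basic invariants induces a triangular change of these coordinates, so $\Lag$ has the same form for all basic invariants. The same argument, applied modulo $\hbar$, shows that being a module of type $\mathbf b$ does not depend on the strong generators.

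\begin{Prop}\label{p:reduction}
Let $\mathbf b=\mathbf b(\nu)$.
\begin{enumerate}
\item If a module of type $\mathbf b$ exists, then the system of constraints that kills $|\mathbf b\rangle$ generates an Airy ideal.
\item If a system of type $\mathbf b$ generates an Airy ideal, then $\Lag$ is coisotropic.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $H,H'$ belong to a system of constraints. By the Poincar\'e--Birkhoff--Witt theorem for the algebra of modes \cite{Ar}, $\hbar^{-2}[H,H']$ is a sum of ordered monomials of fixed weight and energy. Only finitely many of them have all their indices above a given bound.

A monomial ending in $w^i_p$ with $p<0$ is a left multiple of $H^i_p$. In each of the finitely many other monomials that contain a constrained mode, replace the last factor by $H^i_p+F^i_p$, and reorder the terms coming from $F^i_p$. Each of these terms has a higher power of $\hbar$ or fewer constrained factors. The process therefore ends with an identity
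\begin{equation}\label{eq:remainder}
[H,H']=\hbar^2\Big(R+\sum_{i}\sum_{p\leq b_i}c^i_pH^i_p\Big),
\end{equation}
where the $c^i_p$ are polynomials in $\hbar$ and the modes, and $R$ is an ordered polynomial in $\hbar$ and the free modes.

(1) Define $F^i_p$ by $w^i_p|\mathbf b\rangle=F^i_p|\mathbf b\rangle$. Applying \eqref{eq:remainder} to $|\mathbf b\rangle$ gives $R=0$. Boundedness follows from Lemma \ref{l:linear}.

It remains to check that $\varrho(F^i_p)=O(\hbar^2)$. Consider the quantity $\nu\cdot\text{weight}-\text{energy}$. It equals $\nu$ for $\hbar$, is less than $\nu$ for each free mode, and vanishes for the modes that have a constant term in \eqref{eq:linear}. For $F^i_p$ it exceeds $\nu$. So each monomial of $F^i_p$ has at least two factors that are $O(\hbar)$, and $\varrho(H^i_p)=\hbar J^i_{e_i\nu-p}+O(\hbar^2)$. Each derivative occurs exactly once in this family.

(2) The partition function satisfies $\varrho(R)Z=0$. Write $R$ as an ordered polynomial in $\hbar$ and the free modes minus their constant terms. If $R\neq0$, then by \eqref{eq:linear} the lowest order term of $\varrho(R)$ is multiplication by a non-zero polynomial in the $x_{i,a}$. This contradicts $Z=1+O(\hbar)$. Hence $R=0$, and \eqref{eq:remainder} shows that $\{\bar H,\bar H'\}$ vanishes on $\Lag$.
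\end{proof}

\section{Highest weight modules from nilpotent orbits}

\subsection{Adapted coweights}

Let $\bb=\h\oplus\n$ be a Borel subalgebra, with simple roots $\alpha_i$ and root vectors $x_\alpha$. Put $f=\sum_ix_{-\alpha_i}$. Let $\mu\in\h$ satisfy $\alpha_i(\mu)\in\mathbb Q_{\geq0}$ for all $i$. We give $x_\alpha t^j$ the \emph{depth} $j-\alpha(\mu)$, where $\alpha=0$ for elements of $\h$. Symbols such as $\g_{\geq0}$, $\bb_{>0}$ and $\n_0$ denote the parts of $\g((t))$, $\bb((t))$ and $\n((t))$ of the indicated depth.

The algebra $\lv=\g_0$ is reductive of rank $n$. Write $f=f_0+f_+$ with $f_0\in\lv$ and $f_+\in\g_{>0}$. Then $f_0$ is a principal nilpotent element of the centralizer $\g^\mu$, which is a Levi subalgebra of $\lv$.

\begin{Def}\label{d:adapted}
The coweight $\mu$ is \emph{adapted} to $\mathbf b$ if the following hold.
\begin{enumerate}
\item[(A1)] $\dim\lv^{f_0}=\sum_i(2b_i+1)$.
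\item[(A2)] There are $\xi_1,\dots,\xi_n$ spanning a complement to $[f,\n]$ in $\bb$, such that $\xi_i$ is a combination of root vectors $x_\alpha$ of height $e_i$ with $\alpha(\mu)<b_i+1$.
\end{enumerate}
\end{Def}

\begin{Th}\label{t:module}
If some coweight is adapted to $\mathbf b$, then $\W^k(\g)$ has a module of type $\mathbf b$ for every $k\neq-h^\vee$.
\end{Th}

We first compute a classical Hamiltonian reduction and then quantize it. The classical statement is close to the description of parabolic Hitchin images in \cite{BK}. The quantization is a variant of the reductions twisted by coweights in \cite{FKW,AF}.

\subsection{The classical reduction}

Let $N_0\subset N_{\geq0}$ be the groups with Lie algebras $\n_0\subset\n_{\geq0}$. Then $N_{\geq0}$ acts on
\[
X=(N_0f_0+\g_{>0})\cap\big(f+\bb((t))\big)=N_0f_0+f_++\bb_{>0}.
\]
Give the linear function $\langle x_\alpha t^j,\cdot\rangle$ weight $1-\operatorname{ht}\alpha$ and energy $-j$. Then $P_{i,p}\circ\chi$ has weight $d_i$ and energy $p$. The orbit $N_0f_0$ is closed and smooth, and the weight grading contracts $X$ to $f$. So $\C[X]$ is a polynomial ring with generators of positive weight, and its bihomogeneous components are finite-dimensional.

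The positive and negative $\mu$-eigenspaces of $\lv^{f_0}$ have the same total dimension. The zero eigenspace has dimension $n$ and meets $\n$ trivially. Hence (A1) gives
\begin{equation}\label{eq:half}
\dim\n_0^{f_0}=\sum_ib_i,\qquad\dim N_0f_0=\tfrac12\dim\mathcal O,
\end{equation}
where $\mathcal O\subset\lv$ is the nilpotent orbit of $f_0$.

\begin{Lem}\label{l:classical}
Let $T=T_fX$. The differential $d\chi_f$ maps $T/[f,\n_{\geq0}]$ isomorphically onto $\prod_it^{b_i+1}\C[[t]]$. Moreover, $X\cong N_{\geq0}\times S$ equivariantly, and $\C[S]=\C[X]^{N_{\geq0}}$ is the polynomial ring in the free $P_{i,p}$.
\end{Lem}

\begin{proof}
By Kostant's slice theorem, the sequence
\[
0\to\n[[t]]\xrightarrow{\ \ad f\ }\bb[[t]]\xrightarrow{\ d\chi_f\ }\C[[t]]^n\to0
\]
is exact. We have $T=[\n_0,f_0]\oplus\bb_{>0}$. Let $K$ and $\Lambda$ be the kernel and image of $T/[f,\n_{\geq0}]\to\C[[t]]^n$. The subspaces $\n_{\geq0}\subset\n[[t]]$ and $\bb_{\geq0}\subset\bb[[t]]$ have the same finite codimension. The snake lemma and \eqref{eq:half} therefore give
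\[
\operatorname{codim}\Lambda-\dim K=\dim\bb_0-\dim[\n_0,f_0]=\sum_i(b_i+1).
\]
By (A2), $t^{b_i+1}\C[[t]]\,\xi_i\subset\bb_{>0}$. So $\Lambda$ contains $\prod_it^{b_i+1}\C[[t]]$, whose codimension is $\sum_i(b_i+1)$. This forces equality and $K=0$.

Choose a bigraded complement $S\subset\bb_{>0}$ to $[f,\n_{\geq0}]$ in $T$. Consider the action map $N_{\geq0}\times(f+S)\to X$, and the map on $f+S$ given by the free $P_{i,p}$. Both are bigraded maps of positively weighted affine spaces with invertible differential at the origin. By the graded Nakayama lemma and a dimension count in each bidegree, both are isomorphisms.
\end{proof}

\subsection{Quantization}

Put $\psi=\langle f,\cdot\rangle$. This is a character of $\n((t))$ that vanishes on $\n_{>0}$. Let $U_\hbar(\lv)$ be the Rees algebra generated by the elements $\hbar x$, $x\in\lv$, bigraded as above. The next lemma constructs a generalized Whittaker module, following the method of \cite{Lo3}.

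\begin{Lem}\label{l:finite}
There is a bigraded $U_\hbar(\lv)$-module $M_0$, free over $\C[\hbar]$, with $M_0/\hbar M_0=\C[N_0f_0]$. It is generated by a vector killed by $\hbar x-\psi(x)$ for all $x\in\n_0$.
\end{Lem}

\begin{proof}
We use two published results, and adjoin $\hbar^{1/2}$ to match their conventions. The first is Losev's decomposition theorem (\cite[Section 3.3]{Lo1}, \cite[Section 2.3]{Lo2}). It identifies the completion of $U_\hbar(\lv)$ at $f_0$ with the completed tensor product of the formal Weyl algebra $\mathbb A$ of $T_{f_0}\mathcal O$ and the completed finite $\W$-algebra of $f_0$. The isomorphism respects the Kazhdan grading and the action of the centralizer of an $\mathfrak{sl}_2$-triple. It therefore respects weight and energy, which are combinations of the Kazhdan grading and central cocharacters of $\g^\mu$.

The second result is that every finite $\W$-algebra has a one-dimensional representation \cite{Pr}. Such a representation is fixed by the connected centralizer, whose Lie algebra acts by inner derivations. We obtain a bigraded homomorphism $\Phi:U_\hbar(\lv)\to\mathbb A$. Its classical limit is restriction to the formal neighbourhood of $f_0$ in $\mathcal O$.

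Put $y_\alpha=\Phi(\hbar x_\alpha)-\psi(x_\alpha)$ for the positive roots of $\g^\mu$. These elements have energy zero and span a Lie algebra under $\hbar^{-1}[\cdot,\cdot]$. Their differentials are independent, since $\n\cap\g^\mu$ meets $\lv^{f_0}$ trivially. Let $y^-_j$ be the linear generators of $\mathbb A$ of negative energy. Complete the $y_\alpha$ and $y_j^-$ to a system of homogeneous generators by elements $z_j$. The energy zero part of $T_{f_0}\mathcal O$ has dimension $2\dim(\n\cap\g^\mu)$, so there are $\frac12\dim\mathcal O$ elements $z_j$.

The monomials ordered as $z$, $y$, $y^-$ form a topological basis of $\mathbb A$ over $\C[[\hbar^{1/2}]]$. The left ideal generated by the $y_j^-$ contains every element of negative energy, in particular each $y^-_jy_\alpha$. It follows that the left ideal $\mathcal J$ generated by the $y_\alpha$ and $y^-_j$ is topologically spanned by the monomials that contain one of them. Thus $\mathbb A/\mathcal J\cong\C[[z,\hbar^{1/2}]]$, and the class of $1$ is killed by $\hbar x-\psi(x)$ for all $x\in\n_0$.

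By flatness, the classical limit of $\mathcal J$ is closed under Poisson brackets. It is therefore stable under $\n_0$, so its zero scheme contains the formal orbit $N_0f_0$. Both are smooth of dimension $\frac12\dim\mathcal O$, so they coincide. Take for $M_0$ the span of the bihomogeneous vectors of integer weight in $\mathbb A/\mathcal J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:module}]
The level $k$ central extension of $\g((t))$ splits over $\g_{\geq0}$, after a shift of $\h$ by scalars. Let $\g_{>0}$ act on $M_0$ by zero, and let $\mathbf M$ be the induced module over the Rees algebra of $\widehat\g$. Then
\[
\mathbf M/\hbar\mathbf M=\C[N_0f_0+\g_{>0}].
\]
For $x\in\n_{\geq0}$, the operator $x-\psi(x)/\hbar$ kills the generator, so it preserves $\mathbf M$. Modulo $\hbar$ it is the vector field of the adjoint action.

Let $b_x,c^x$ be the ghosts attached to the basis $x_\alpha t^j$ of $\n((t))$. Let $\mathbf F$ be their Fock module, realized as the exterior algebra over $\C[\hbar]$ on the $c^x$ with $x\in\n_{\geq0}$ and the $\hbar b_x$ with $x\in\n_{<0}$. On $C=\mathbf M\otimes\mathbf F$ consider the Drinfeld--Sokolov differential
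\[
d=\sum_x\big(x-\psi(x)/\hbar\big)c^x-\tfrac12\sum_{x,y}c^xc^yb_{[x,y]}.
\]
It has bidegree zero. It preserves $C$, because $c^x$ is divisible by $\hbar$ when $x\in\n_{<0}$, and $[x,y]\in\n_{<0}$ forces $x$ or $y$ to lie in $\n_{<0}$.

\emph{The cohomology modulo $\hbar$.} The complex $C/\hbar C$ is the Chevalley--Eilenberg complex of $\n_{\geq0}$ with coefficients in the Koszul complex of the functions $x-\psi(x)$, $x\in\n_{<0}$. These functions are part of an affine coordinate system on $\g_{>0}$, and they cut out $X$. So the Koszul complex resolves $\C[X]$.

To pass to total complexes, filter by the sum of the absolute depths of the factors. This is an exhaustive filtration by subcomplexes. On each step the Koszul complex is still a resolution, and the number of ghosts $b_x$ is bounded. Hence
\[
H^\bullet(C/\hbar C)=H^\bullet(\n_{\geq0},\C[X]).
\]
By Lemma \ref{l:classical} and the Poincar\'e lemma on $N_{\geq0}$, this equals $\C[S]$, concentrated in degree zero.

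By the long exact sequences, $C/\hbar^NC$ also has cohomology only in degree zero. That cohomology is free over $\C[\hbar]/\hbar^N$, with reduction $\C[S]$. Taking the inverse limit in each bidegree gives a free bigraded $\C[\hbar]$-module $M$ with $M/\hbar M=\C[S]$.

\emph{The action of $\W_\hbar$.} Spectral flow by $\rho^\vee$ and conjugation by $\hbar^{\rho^\vee}$ turn $d$ into the differential that defines $\W$. By \cite[Chapter 15]{FBZ}, $\W$ is a vertex subalgebra of cocycles. Its elements are normally ordered differential polynomials in the currents $\widehat x=x+\sum{:}bc{:}$, with $x$ in the opposite Borel subalgebra. The derivative-free part of $W^i$ is the restriction to $f+\bb$ of a non-zero multiple of $P_i$.

After the conjugation, $w^i$ is a polynomial in the fields $\hbar^j\partial^j(\hbar\widehat x)$. The modes of $\hbar\widehat x$ preserve $C$. Modulo $\hbar$ they act as multiplication by the corresponding linear functions, plus terms containing a Koszul generator $\hbar b$. Thus $\W_\hbar$ acts on $M$, and $w^i_p$ acts on $M/\hbar M$ as a non-zero multiple of $P_{i,p}$. By Lemma \ref{l:classical}, $M$ has type $\mathbf b$.
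\end{proof}

\section{The classification of Airy ideals}

\subsection{Existence}\label{s:existence}

\begin{Cor}\label{c:elliptic}
If $\Weyl$ has an elliptic regular element of order $m$, then $1/m$ is admissible at every non-critical level.
\end{Cor}

\begin{proof}
Take $\mu=\rho^\vee/m$. Then $f_0=0$, and (A2) is immediate. The number of roots of height $j>0$ is the number of exponents $e_i\geq j$. Hence $\dim\n_0=\sum_i\lfloor e_i/m\rfloor$, which is (A1). Apply Theorem \ref{t:module} and Proposition \ref{p:reduction}.
\end{proof}

From now on $\nu=s/h$ and $\mathbf b=\mathbf b(\nu)$. The symmetry $e\mapsto h-e$ of the exponents gives
\[
\sum_i(2b_i+1)=ns .
\]
We exhibit an adapted coweight for the slopes in Theorem \ref{t:main}, treating type $C$ by duality. For $s=1$ take $\mu=0$, and for $s=h+1$ take $\mu=\rho^\vee$. Assume now that $1<s<h$.

\subsubsection{Types $A$ and $B$}

In the defining representation, $f$ is a single Jordan block, and the Jordan blocks of $f_0$ are the eigenspaces of $\mu$. We give $\mu$ the $s$ eigenvalues $\frac{s-1}2,\frac{s-3}2,\dots,-\frac{s-1}2$, with the multiplicities below. In type $A$ we subtract the trace.
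\[
\begin{array}{c|c|l|c}
&h&\text{multiplicities}&\dim\lv^{f_0}\\\hline
A&\ell s+1&\ell+1,\ell,\dots,\ell&\ell s^2\\
A&\ell s-1&\ell,\dots,\ell,\ell-1&\ell s^2-2s\\
B&\ell s-1&\text{all }\ell&(\ell s^2-s)/2\\
B&\ell s-2&\ell-1\text{ at }0,\text{ otherwise }\ell&(\ell s^2-2s)/2\\
B&\ell s+1&\ell\text{ at }0,\text{ otherwise }\ell-1&(\ell s^2+s)/2
\end{array}
\]
In the last row, $\mu$ has in addition the simple eigenvalues $\pm\frac12,\pm\frac32,\dots,\pm\frac s2$, so that $\lv\cong\mathfrak{so}_{s+1}\oplus\mathfrak{so}_{(\ell-1)s+1}$. In the other rows $\lv\cong\g$.

The centralizer of a nilpotent element of Jordan type $\lambda$ has dimension $\sum_j(\lambda_j')^2-1$ in $\mathfrak{sl}$, and $\frac12\big(\sum_j(\lambda'_j)^2-\#\{\text{odd parts}\}\big)$ in $\mathfrak{so}$, where $\lambda'$ is the transposed partition \cite{CM}. This gives the last column, which equals $ns$ in every row. So (A1) holds.

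For (A2), recall that $[f,\n]$ is the subspace of $\bb$ orthogonal to $\g^f$, and that $\g^f$ is spanned by the powers $f^{e_i}$. A string of $e_i+1$ consecutive basis vectors determines a root vector of height $e_i$ that pairs non-trivially with $f^{e_i}$. If $j=b_i+1$, then $e_i+1\leq\lceil jh/s\rceil$. It thus suffices to find, for each $1\leq j\leq s$, a string of at least $\lceil jh/s\rceil$ basis vectors on which the eigenvalues of $\mu$ differ by less than $j$.

In the first four rows, take the first $j$ eigenspaces. In the last row, take $j$ consecutive integers including $0$, together with $j$ interlacing half-integers. This gives $j\ell+1$ vectors.

\subsubsection{Types $C$ and $D$}

Type $C$ follows from type $B$ by Feigin--Frenkel duality, which holds at all non-critical levels \cite[Theorem 5.6]{ACL}.

For $D_n$, write $\mathfrak{so}_{2n}=\mathfrak{so}_{2n-1}\oplus\C^{2n-1}$. The subalgebra has the same Coxeter number and the same $f$, and we use the coweight $\mu$ just constructed for it. The additional vector in (A2) is the highest vector of $\C^{2n-1}$. It has height $h/2$ and $\mu$-eigenvalue at most $s/2<\lfloor s/2\rfloor+1$.

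The dimension of $\lv^{f_0}$ increases by the number of distinct integer eigenvalues of $\mu$ on $\C^{2n-1}$. This number is $s$, as (A1) requires, except in the last row with $\ell=1$. That is the excluded case $s=h-1$.

\subsubsection{Type $E_7$}

For $s=7$, the exponents $1,5,7,9,11,13,17$ give $\mathbf b=(0,1,\dots,6)$. Take $\mu=\omega_4^\vee+\omega_6^\vee$ in Bourbaki's numbering. Then $\lv\cong\g$, and $f_0$ has type $A_2+3A_1$. Its centralizer has dimension $49$ \cite{CM}, so (A1) holds.

Let $0\ne y\in\g^f$ have height $-e$, with $e$ coprime to $h$. By \cite{Ko}, there is $y'$ of height $h-e$ such that $y+y'$ is semisimple. Also by \cite{Ko}, all regular elements of order $h$ in the adjoint group are conjugate. So the roots of height $-e$ modulo $h$ are conjugate to the extended system of simple roots. An element supported on a proper subset of these roots is nilpotent. Hence $y$ involves every root of height $-e$, and any root vector of height $e$ can be used in (A2). We take the roots
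\[
1000000,\quad1111100,\quad1122100,\quad1223210,\quad1223221,\quad2234321,
\]
on which $\mu$ takes the values $0,1,2,4,5,6$.

The roots of height $9$ are $1122210$, $1122111$, $1112211$ and $0112221$, with values $3,3,3,4$. The element of $\g^f$ of height $-9$ is not a single root vector, so it involves one of the first three. This proves (A2), and with it the existence part of Theorem \ref{t:main}.

\subsection{Coisotropic subvarieties}

Suppose now that $s/h$ is admissible, so that $\Lag$ is coisotropic. For $w\in\Weyl$, let $\h_w^+$ be the space of Puiseux series
\[
\xi=\sum_{j>0}\xi_jt^j,\qquad w\xi_j=e^{2\pi ij}\xi_j .
\]
These are the spaces that enter the Kazhdan--Lusztig map \cite{KL}. Put $\Lambda_0=(t\C[[t]])^n$. The Jacobian of $\chi$ is a multiple of the product of the positive roots. So for regular $\xi\in\h_w^+$,
\begin{equation}\label{eq:colength}
\dim\Lambda_0/d\chi_\xi(\h_w^+)=\sum_{\alpha>0}\val\alpha(\xi)-\tfrac12\operatorname{rank}(1-w).
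\end{equation}

\begin{Lem}\label{l:structure}
For some $w\in\Weyl$, the map $\chi$ sends $\h^+_w$ dominantly to $\Lag$. For generic $\xi\in\h_w^+$, the number \eqref{eq:colength} equals $n(s-1)/2$.
\end{Lem}

\begin{proof}
Let $c$ be the least valuation of the discriminant on $\Lag$. It is finite, since the coefficients of high order are unconstrained. Fix $N>c+\max b_i$, and work modulo $t^N\Lambda_0$ and $t^N\h_w^+$. Every point of $\Lag$ with non-zero discriminant lies in some $\chi(\h_w^+)$. So for some $w$, an irreducible component $\mathcal Z$ of $\chi^{-1}(\Lag)\subset\h_w^+$ dominates $\Lag$.

Let $\xi\in\mathcal Z$ be generic. By \eqref{eq:colength}, $d\chi_\xi(\h_w^+)$ contains $t^c\Lambda_0$. Together with generic smoothness, this shows that the untruncated space $\mathcal T=d\chi_\xi^{-1}(T\Lag)$ is contained in $\h_w^+$. Every $\eta\in\h_w^+$ is then orthogonal to $\mathcal T$. By coisotropy and \eqref{eq:poisson}, $t\partial_t\eta\in\mathcal T$. Hence $\mathcal T=\h_w^+$. The second claim follows, since $\Lag$ has codimension $\sum b_i=n(s-1)/2$ in $\Lambda_0$.

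The kernel of the truncated differential lies in $t^{N-c}\h_w^+$. Translation by this space preserves $\mathcal Z$, because the equations of $\Lag$ involve only coefficients of order at most $\max b_i$. So $T_\xi\mathcal Z$ contains that kernel and has the same image as $\h_w^+$. Therefore $\mathcal Z$ is all of $\h_w^+$.
\end{proof}

Put $a_i=b_i+1$ and $\kappa=\max_id_i/a_i$. We call the degree $d_i$ \emph{extremal} if $d_i=\kappa a_i$.

\begin{Lem}\label{l:extremal}
The number $\kappa$ is the largest order of an eigenvalue of $w$; in particular, it is an integer. Let $E$ be the $e^{2\pi i/\kappa}$-eigenspace of $w$, and let $\Gamma$ be the group induced on $E$ by its stabilizer in $\Weyl$. Then $\C[E]^\Gamma$ is a polynomial ring whose degrees are the extremal degrees.
\end{Lem}

\begin{proof}
For the moment, define $\kappa$ as the largest order of an eigenvalue. The eigenvalues of $w$ are stable under Galois conjugation, so the least exponent occurring in $\h^+_w$ is $1/\kappa$. Thus on $\h_w^+$ we have $P_{i,p}=0$ for $p<d_i/\kappa$, and $P_{i,d_i/\kappa}=P_i(\xi_{1/\kappa})$. The free coordinates do not vanish on $\Lag$, so $d_i\leq\kappa a_i$ for all $i$.

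The elements of $\C[\Lag]$ whose weight is $\kappa$ times their energy therefore form the polynomial ring in the $P_{i,a_i}$ with $d_i=\kappa a_i$. By dominance, this ring is the restriction of $\C[\h]^{\Weyl}$ to $E$. It is not reduced to the constants, so $\kappa=\max_id_i/a_i$.

The ring $\C[E]$ is finite over this restriction, and a generic point of $E$ is $\Weyl$-conjugate only to its $\Gamma$-translates in $E$. So $\C[E]^\Gamma$ is the normalization of a polynomial ring, and hence equals it.
\end{proof}

We record two consequences for $\kappa=2$, when $w$ is an involution. If there is one extremal degree, then $w$ is the reflection in a root $\beta$. The generic value of $\val\alpha(\xi)$ is $1$ if $\alpha\perp\beta$, and $\frac12$ otherwise. Lemma \ref{l:structure} gives
\begin{equation}\label{eq:reflection}
n(s-1)=nh-\tfrac12N_\beta-1,
\end{equation}
where $N_\beta$ is the number of roots not orthogonal to $\beta$. This number is $4h-6$ in the simply-laced types, $30$ in $F_4$ and $10$ in $G_2$.

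If there are two extremal degrees, then $E$ is spanned by two orthogonal roots. Outside type $G_2$, the roots in $E$ form a system of type $A_1\times A_1$ or $B_2$. So the product of the two extremal degrees, which is $|\Gamma|$, is at most $8$.

\subsection{Non-existence}

Suppose first that $s>h$. Then $a_i\geq d_i$ for all $i$, so $\kappa=1$ and $w=1$. All the degrees are then extremal. The equalities $a_i=d_i$ for $d_i=2$ and $d_i=h$ give $s=h+1$. From now on $1<s<h$.

\subsubsection{Exceptional types}

The following table treats all cases with $\kappa>2$ or with more than one extremal degree, apart from $(E_7,7)$.
\[
\begin{array}{c|c|l|c|c}
&s&(a_i)&\kappa&\text{extremal degrees}\\\hline
F_4&5&1,3,3,5&8/3&\\
F_4&7&1,3,5,7&2&2,6\\
E_6&5&1,2,3,3,4,5&8/3&\\
E_6&7&1,3,3,5,5,7&2&2,6\\
E_7&5&1,2,2,3,4,4,5&4&8\\
E_8&7&1,2,3,4,4,5,6,7&9/2&\\
E_8&11&1,3,5,5,7,7,9,11&20/7&\\
E_8&13&1,4,5,6,8,9,10,13&12/5&\\
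E_8&17&1,4,7,8,10,11,14,17&2&2,8
\end{array}
\]
The rows with $\kappa\notin\mathbb Z$ contradict Lemma \ref{l:extremal}. Those with $\kappa=2$ contradict $|\Gamma|\leq8$. For $(E_7,5)$, the space $E$ is a line defined over $\mathbb Q(i)$, on which some element of $\Weyl$ acts by a primitive eighth root of unity. This is impossible for a rational matrix.

In the remaining cases $\kappa=2$, and the only extremal degree is $2$. Equation \eqref{eq:reflection} fails in each of them:
\[
\begin{array}{c|ccccc}
&G_2&F_4&E_6&E_7&E_8\\\hline
s&5&11&11&11,13,17&19,23,29\\
n(s-1)&8&40&60&70,84,112&144,176,224\\
nh-\frac12N_\beta-1&6&32&50&92&182
\end{array}
\]

\subsubsection{Classical types}

As basic invariants, take the power sums $\mathsf p_d=\frac1d\sum_j\xi_j^d$ of the standard coordinates, together with the Pfaffian in type $D$. By \eqref{eq:poisson},
\begin{equation}\label{eq:power}
\{\mathsf p_{e+1,p},\mathsf p_{e'+1,p'}\}=(e'p-ep')\,\mathsf p_{e+e',p+p'}+\text{non-linear terms},\qquad e+e'\leq h .
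\end{equation}
The Poisson structure vanishes at the origin, and the tangent space of $\Lag$ there is spanned by the free directions. So if the two coefficients on the left of \eqref{eq:power} are constrained and the one on the right is free, then $e'p=ep'$.

Call $(r,b)$ a \emph{point} if $0<r,b<s$ and $r+bh\equiv0\pmod s$. It determines an integer $e=(r+bh)/s$ with $0<e<h$ and $\lfloor e\nu\rfloor=b$. In type $A$ we call every point \emph{relevant}. In types $B$, $C$, $D$ we call a point relevant if $r$ is odd, or equivalently if $e$ is odd. We claim:
\begin{itemize}
\item[$(*)$] Two relevant points with $r+r'<s$ and $b+b'<s$ are proportional.
\end{itemize}
Indeed, $(e+e'-1)s=(b+b')h-(s-r-r')$. So $e+e'\leq h$ and $\mathsf p_{e+e',b+b'}$ is free. Hence $e'b=eb'$, that is, $r'b=rb'$.

Let $(1,\beta)$ and $(\tau,1)$ be the points having a coordinate equal to $1$. We have $h\equiv1$ if and only if $\beta=s-1$, if and only if $\tau=s-1$. We have $h\equiv-1$ if and only if $\beta=1$. In type $A$, if $h\not\equiv1$, then $(*)$ applies to these two points and gives $\beta=1$. This settles type $A$.

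In the other classical types $s$ is odd. Assume that $h\not\equiv\pm1,-2\pmod s$; then $s\geq5$.

Suppose that $1<\beta<s/2$, and let $r$ be the least odd integer with $r\beta>s$. Then $3\leq r\leq s-2$. Moreover $(r+1)\beta<2s$: this is clear for $r=3$, and follows from $(r-2)\beta<s$ for $r\geq5$. The points $(1,\beta)$ and $(r,r\beta-s)$ violate $(*)$.

So $\beta=s-c$ with $2\leq c<s/2$. Comparison with $(1,\beta)$ shows that no point with $b<c$ is relevant. Neither is the point $(s-1,c)$. Thus $\tau,2\tau,\dots,c\tau$ all have even residues modulo $s$. The first multiple of $\tau$ to exceed $s$ has an odd residue, so $c\tau=s-1$. Here $\tau$ is even, and $\tau\geq4$ because $h\not\equiv-2$.

If $c\geq3$, the points $(\tau-1,c+1)$ and $(2\tau-1,c+2)$ violate $(*)$. If $c=2$ and $\tau\geq6$, the points $(\tau-1,3)$ and $(\tau-3,7)$ violate $(*)$. This leaves $s=9$ and $h=9\ell-4$, with $\ell$ even.

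In this last case, consider a power sum of degree $d$ and the corresponding number $a=a_i$. Put $r=ah-9(d-1)>0$. Then
\[
\frac da=\ell+\frac{9-r-4a}{9a}.
\]
So $d/a<\ell$ unless $(a,r)=(1,5)$ or $(2,1)$, and in these two cases $d/a=\ell$. The Pfaffian has ratio $(9\ell-2)/10<\ell$. Hence $\kappa=\ell$ and $\dim E=2$.

Let $\lambda_1\geq\lambda_2\geq\cdots$ be the sizes of the orbits of $w$ on the $2n$ signed coordinates. All are at most $\ell$. A cycle whose orbits have size $\ell$ contributes one dimension to $E$ and at most two orbits. Therefore
\[
\lambda_1+\dots+\lambda_9\leq4\ell+5(\ell-1)<h .
\]
On $\h^+_w$, a coordinate in an orbit of size $\lambda$ has valuation at least $1/\lambda$. So the elementary symmetric function of degree $h$ in the signed coordinates has valuation greater than $9$. But this function is a basic invariant, and its coefficient of $t^9$ is a free coordinate on $\Lag$. This contradicts Lemma \ref{l:structure}.

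Finally, let $\g=D_n$ with $n\geq4$, and let $s=h-1$. Then $a_i=e_i$, so $\kappa=2$ and the only extremal degree is $2$. Equation \eqref{eq:reflection} reduces to $n=h-1$, which is false. This completes the proof of Theorem \ref{t:main}.\qed

\section{Rigid connections and partition functions}

\subsection{Rigid connections}

Let $G$ be the simply connected group of $\g$. Consider a $G$-connection $\nabla$ on $\C^*$ that is regular singular at $0$ and isoclinic of slope $s/h$ at $\infty$. It is \emph{cohomologically rigid} if the intermediate extension of $\ad\nabla$ to $\mathbb P^1$ has no cohomology. This holds exactly when the centralizer of its monodromy has dimension $ns$ \cite{FG,JY}. Let $\theta$ be the highest root.

\begin{Prop}\label{p:rigid}
If $\mu$ is adapted to $\mathbf b(s/h)$, then
\[
\nabla=t\partial_t-\mu-f-t^sx_\theta
\]
is cohomologically rigid. Every admissible slope $s/h$ is the slope of a cohomologically rigid connection for $\g$ or, in type $C$, for its Langlands dual.
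\end{Prop}

\begin{proof}
The element $f+t^sx_\theta$ is conjugate to $t^{s/h}(f+x_\theta)$, and $f+x_\theta$ is regular semisimple \cite{Ko}. So $\nabla$ is isoclinic of slope $s/h$. Condition (A2) for the largest exponent gives $\theta(\mu)<s$, so $t^sx_\theta$ has positive depth.

The gauge transformation $t^{-\mu}$ thus turns $\nabla$ into $t\partial_t-f_0$ plus positive powers of $t$. The monodromy is conjugate to $e^{2\pi i\mu}e^{2\pi if_0}$. Its centralizer has Lie algebra isomorphic to $\lv^{f_0}$, which has dimension $ns$ by (A1). The last statement follows from Theorem \ref{t:main} and Section \ref{s:existence}.
\end{proof}

\subsection{Tau functions}

Let $\g$ be simply laced and $k=1-h$. Let $V$ be the basic representation of $\widehat\g$, with vacuum $|0\rangle$. Then $\W$ consists of $G$-invariant vectors of $V$, and it lies in the Heisenberg subalgebra of every Cartan subalgebra \cite{BM}. The vectors in the loop group orbit of $|0\rangle$ are tau functions of the Kac--Wakimoto hierarchy \cite{KW}.

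Suppose that an integral coweight $\mu$ is adapted to $\mathbf b(s/h)$. By Section \ref{s:existence}, this covers every admissible slope except the family $h\equiv1\pmod s$, $s>3$, in type $D$. Apply $\Ad t^{-\mu}$ to the objects of Section 3. Then $\g_{\geq0}$ becomes $\g[[t]]$, and $\nabla$ becomes $t\partial_t-\gamma$, where
\[
\gamma=t^\nu\Ad(t^{-\lambda})v\in f_0+t\g[t],\qquad v=f+x_\theta,\qquad\lambda=\mu-\nu\rho^\vee .
\]
The centralizer of $\gamma$ in the loop algebra gives a Heisenberg subalgebra of Coxeter type, over which $V$ is irreducible \cite{KKLW,BM}. This identifies $V$ with $\C[x]$. We define $\varrho$ using the Cartan subalgebra $\g^v$ and the vector $v$.

\begin{Th}\label{t:tau}
There is a formal loop $g\in\exp(\hbar\,\g[t^{\pm1}][[\hbar]])$ such that
\begin{equation}\label{eq:gauge}
g\,(t\partial_t-\gamma/\hbar)\,g^{-1}=t\partial_t+\lambda-\gamma/\hbar,
\end{equation}
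and such that the tau function $g|0\rangle$ is the partition function of an Airy ideal generated by $\W$-constraints of type $\mathbf b(s/h)$.
\end{Th}

The right side of \eqref{eq:gauge} is the diagonal form of the connection. The proof twists the action of $\W$ by a connection. For related uses of this idea, see \cite{BEM,BBKN,FL}.

\begin{proof}
\emph{Step 1: twisting by a connection.} For $A\in\g((z))$, let $\Psi_A(z,\epsilon)\in G[[\epsilon]]$ solve $\partial_\epsilon\Psi_A=A(z+\epsilon)\Psi_A$ with $\Psi_A(z,0)=1$. For $a\in\W$, put
\[
Y_A(a,z)=Y\big(\Psi_A(z,\cdot)\,a,z\big).
\]
This is a finite sum of fields of $V$ whose coefficients are differential polynomials in $A$. The commutator formula and the $G$-invariance of $a$ give
\begin{equation}\label{eq:covariance}
g\,Y_A(a,z)\,g^{-1}=Y_{gAg^{-1}+g'g^{-1}}(a,z).
\end{equation}
This holds infinitesimally, and hence for $g\in G[[t]]$ and for formal loops.

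If $A$ is a polynomial, then $Y_A$ is conjugate to $Y$, so it is a representation of $\W$. For general $A$ the fields are still mutually local. The product identity amounts to the vanishing of certain differential polynomials in $A$, so it follows from the polynomial case. Thus $Y_A$ is always a representation.

For $A=(\gamma/\hbar-\lambda)/z$ we have
\[
\Psi_A=(z+\epsilon)^{-\lambda}\exp\Big(\frac{(z+\epsilon)^\nu-z^\nu}{\nu\hbar}\,v\Big)z^\lambda .
\]
The first factor is Li's operator \cite{Li}, which makes $V$ into the Coxeter-twisted module. The second is the dilaton shift, and the third fixes $a$. So $Y_A=\varrho$ for this connection.

\emph{Step 2: density.} Put $\mathcal Y=\mathcal O+t\g[[t]]$. We claim that $G[[t]]\cdot X$ is dense in $\mathcal Y$. Let $\varphi=\Ad(t^{-\mu})f$, and let $y\in\g((t))$ be orthogonal to $T_\varphi X+[\g[[t]],\varphi]$. Then $[y,\varphi]\in t\g[[t]]$, and the polar part $y_-$ of $y$ lies in $\n((t))$. It follows that
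\[
[y_-,\varphi]\in\big([\g,f_0]+t\g[[t]]\big)\cap\bb((t))=T_\varphi X,
\]
where we used $[\g,f_0]\cap\bb=[\n,f_0]$. This vector is killed by $d\chi$. By Lemma \ref{l:classical} it lies in $[\n[[t]],\varphi]$, so $y_-=0$. Hence $y\in\g^{f_0}+t\g[[t]]$, which is orthogonal to $T_\varphi\mathcal Y$. The action map is therefore a submersion at $\varphi$ modulo every power of $t$, and the claim follows.

By Lemma \ref{l:classical}, the invariant polynomials on $\mathcal Y$ now form the polynomial ring in the free $P_{i,p}$. In particular, $\chi(\mathcal Y)$ satisfies a system of classical constraints $\bar H^i_p=0$.

\emph{Step 3: equivariant maps.} Let $F:\mathcal Y\to V$ be a polynomial map that is equivariant for the adjoint action of $G[[t]]$. The gradient of $\bar H^i_p\circ\chi$ at $B\in\mathcal Y$ commutes with $B$. It is orthogonal to $t\g[[t]]$, so it lies in $\g[[t]]$. It therefore kills both $F(B)$ and $|0\rangle$.

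At $B=\gamma$, all the basic invariants of degree less than $h$ vanish. The gradients are then $t^{-p}\nabla P_i(\gamma)$ with $p\leq b_i$. These are the annihilation operators of the Heisenberg algebra, so their joint kernel is one-dimensional, equal to $\C|0\rangle$. By semicontinuity, on each subspace of bounded energy the joint kernel is $\C|0\rangle$ for generic $B$. With Step 2, this shows that $F$ is $|0\rangle$ times a polynomial in the free $P_{i,p}$.

\emph{Step 4: the constraints.} The space $\mathcal Y$ is also stable under the gauge action $B\mapsto gBg^{-1}+tg'g^{-1}$ of $G[[t]]$. Let $\mathcal N$ be the space of polynomial maps $\mathcal Y\to V$ that are equivariant for this action. It contains the constant map $|0\rangle$. By \eqref{eq:covariance}, $\W$ acts on $\mathcal N$ through $Y_{B/z}$.

Grade $\mathcal N$ by total energy and filter it by the degree in $B$. The leading term of $Y_{B/z}(W^i,z)$ is $z^{-d_i}P_i(B(z))$. The leading term of an element of $\mathcal N$ is equivariant for the adjoint action. By Step 3, the Rees module of $\mathcal N$ is therefore a module of type $\mathbf b$.

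By Proposition \ref{p:reduction}, the corresponding constraints $H^i_p$ generate an Airy ideal. They kill $|0\rangle$ in the representation $Y_{B/z}$ for every $B\in\mathcal Y$. As $\mathcal Y$ is a cone, this applies to $B=\gamma/\hbar$.

\emph{Step 5: diagonalization.} Grade $\g[t^{\pm1}]$ by $t\partial_t+\ad\lambda$, so that $\gamma$ has degree $\nu$. The two connections in \eqref{eq:gauge} differ by $\lambda$, which has degree $0$. We remove this difference recursively.

An error $\hbar^jy$ of degree $-j\nu$ is the sum of a term in the image of $\ad\gamma$ and a term in its kernel. The first is removed by a gauge transformation of order $\hbar^{j+1}$ and degree $-(j+1)\nu$. The second vanishes for $j=0$, because Coxeter elements are elliptic. For $j>0$ it is removed by a gauge transformation of order $\hbar^j$ in the kernel. This yields $g=\exp(\sum_{j\geq1}\hbar^jy_j)$, with $y_j$ of degree $-j\nu$.

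By Steps 1 and 4, $\varrho(H^i_p)\,g|0\rangle=0$. By Step 3, $|0\rangle$ corresponds to $1\in\C[x]$. Each $y_j$ raises the degree in $\C[x]$, so $g|0\rangle$ equals $1$ at $x=0$. It is therefore the partition function.
\end{proof}

\end{document}
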